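\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\f}{\varphi}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sm}{{\mathrm{sm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\cone}{NE}

\begin{document}

\title{The degree of Fano manifolds with few singular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold of dimension $n$ and Picard number $\rho$, and let $\sigma$ be the number of its singular small $\Q$-factorial modifications. We prove that $\sqrt[n]{(-K_X)^n}\le (n+1)n^{\rho}(3n^2)^{\sigma}$.\\
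In particular, for fixed Picard number, the bound is polynomial in $n$ when all these modifications are smooth, and its exponent exceeds the best possible one by at most one. The main step is a bound, of optimal order when $\sigma=0$, for the degree of a free rational curve meeting a given divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a smooth complex projective variety with $-K_X$ ample, of dimension $n\ge 2$ and Picard number $\rho$. Its {\sf degree} is $(-K_X)^n$. To compare different dimensions one uses the normalized degree
$$\delta_X=\sqrt[n]{(-K_X)^n}.$$
If $\rho=1$ then $\delta_X\le n(n+1)$, by work of Nadel, Campana and Koll\'ar, Miyaoka and Mori (\cite{Na}, \cite{Cam}, \cite{KMM1}; see \cite[V.2]{Ko}). For arbitrary $\rho$ the bound of \cite{KMM2} is doubly exponential in $n$.\\
Debarre \cite[Chapter 5]{De} showed that no polynomial in $n$ bounds $\delta_X$ for all Picard numbers: for each $\rho$ he found toric examples where $\delta_X$ grows at least like $n^\rho/(\log n)^{\rho-1}$. In \cite{De2} he proved that, for toric Fano manifolds of fixed Picard number, $\delta_X$ does grow polynomially. These results leave open the following question: {\it for fixed $\rho\ge2$, is $\delta_X$ bounded by a polynomial in $n$?}\par
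\medskip
In this paper we show that a failure of polynomial growth can only come from singularities created by flips. A Fano manifold has finitely many small $\Q$-factorial modifications; we denote by $\sigma$ the number of those which are singular.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of dimension $n$ and Picard number $\rho$. Then two general points of $X$ lie on an irreducible rational curve of anticanonical degree at most $(n+1)n^\rho(3n^2)^\sigma$, and
$$\delta_X\le (n+1)\,n^{\rho}\,(3n^2)^{\sigma}.$$
\end{theorem}

We have $\sigma=0$ if $X$ has no small contraction. More generally this holds if each modification is reached by a sequence of flips, of any length, each of which is a smooth blow up followed by a smooth blow down. For this class the question has a positive answer, and the rate of growth is determined up to a factor of order $n$ and a power of $\log n$:

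\begin{corollary}\label{growth}
Fix $\rho\ge1$ and let $\delta(n,\rho)$ be the maximum of $\delta_X$ over the Fano manifolds of dimension $n$ and Picard number $\rho$ with $\sigma=0$. There is a constant $c_\rho>0$ such that, for large $n$,
$$c_\rho\,\frac{n^\rho}{(\log n)^{\rho-1}}\le\delta(n,\rho)\le(n+1)n^\rho.$$
\end{corollary}

For $\rho=1$ the upper bound is the classical one, and the extra factor $n$ is already present there.\\
We do not answer the question in full: the exponent in theorem \ref{main} depends on $\sigma$ as well as on $\rho$, and we have not been able to remove this dependence.\par
\medskip
Theorem \ref{main} is deduced from the following statement.

\begin{theorem}\label{divisor}
Let $X$ be as above and let $D\subset X$ be a prime divisor. Then there exists a free rational curve $\Gamma$ such that
$$D\cdot\Gamma>0\qquad\text{and}\qquad -K_X\cdot\Gamma\le(n+1)\,n^{\rho-1}(3n^2)^\sigma.$$
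\end{theorem}

When $\sigma=0$ the order $n^\rho$ of this bound is optimal, by example \ref{tower}.\par
\medskip
As in \cite{KMM2}, we construct free curves by smoothing combs, and each smoothing multiplies the degree by the number of teeth. The new point is to use at most $\rho-1+\sigma$ smoothings. We find the handles by running a Mori program for the opposite of an effective divisor, a technique of Casagrande \cite{Cas} which develops an argument of Bonavero, Campana and Wi\'sniewski \cite{BCW}. The steps of the program which contract divisors having degree zero on all the curves already constructed turn out to cost nothing.

\section{Background material}

In (2.1) we collect the results on birational models which we need, and in (2.2) those on rational curves. For the latter our references are \cite{Ko} and \cite{De}.

\subsection{Models of a Fano manifold}
By a {\sf model} of $X$ we mean a normal $\Q$-factorial projective variety $X^*$ with a birational map $X\dashrightarrow X^*$ whose inverse contracts no divisor. If the map is an isomorphism in codimension one, the model is a {\sf small $\Q$-factorial modification} ({\sf SQM} for short). We identify the divisors on $X$ and on its SQMs by strict transform. The exceptional locus $\Exc(R)$ of an extremal ray $R$ is the union of the curves whose class lies in $R$.\\
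A Fano manifold is a Mori dream space by \cite[Corollary 1.3.2]{BCHM}. Hence \cite[Proposition 1.11]{HK} gives the following.

\begin{theorem}\label{mds}
Let $X$ be a Fano manifold.
\begin{itemize}
\item[(a)] $X$ has finitely many SQMs. On each of them the cone of curves is rational polyhedral and every nef divisor is semiample.
\item[(b)] For every model $X^*$ there is an SQM $X'$ such that $X'\dashrightarrow X^*$ is a morphism.
\item[(c)] On every SQM a Mori program can be run for every divisor. It ends either with a model on which the divisor is nef or with a fiber type contraction.
\end{itemize}
\end{theorem}

Every model $X^*$ is log terminal. Indeed, there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q0$, and its push-forward to $X^*$ is crepant to it. So the next theorem applies to all models.

\begin{theorem}\cite[Theorem 1]{Ka}\label{length}
Let $X^*$ be a log terminal projective variety of dimension $n$, and let $R$ be an extremal ray with $K_{X^*}\cdot R<0$. Then every irreducible component of $\Exc(R)$ is covered by rational curves $C$ with $[C]\in R$ and $-K_{X^*}\cdot C\le2n$.
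\end{theorem}

\subsection{Rational curves}
Let $V$ be a smooth quasiprojective variety of dimension $n$ and $f:\pu\to V$ a nonconstant morphism. We write $M\cdot f$ for the degree of $f^*M$, and $\deg f=-K_V\cdot f$. Then
$$\dim_{[f]}\Hom(\pu,V)\ge\deg f+n.$$
The curve $f$ is {\sf free} if $f^*T_V$ is globally generated. We use the following facts (see \cite[II.3]{Ko}).

\begin{proposition}\label{free}\
\begin{itemize}
\item[(a)] Free curves form a smooth open subscheme of $\Hom(\pu,V)$, on which the evaluation at any point of $\pu$ is a smooth morphism.
\item[(b)] A general deformation of a free curve avoids any given closed subset of codimension at least two.
\item[(c)] In a finite union of components of $\Hom(\pu,V)$, the curves which are not free lie in a proper closed subset of $V$.
\end{itemize}
\end{proposition}

\begin{lemma}[Bend and break, {\cite[Proposition 3.2]{De}}]\label{bb}
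Let $Y$ be a projective variety and $f:\pu\to Y$ a morphism with $f(0)\ne f(\infty)$. Suppose that the morphisms which agree with $f$ at $0$ and $\infty$ form a scheme of dimension at least two at $[f]$. Then $f_*\pu$ is numerically equivalent to a reducible or nonreduced effective cycle, with rational components, through $f(0)$ and $f(\infty)$.
\end{lemma}

\section{Some technical results}

From now on $X$ is a Fano manifold of dimension $n$.

\begin{lemma}\label{compare}
Let $X^*$ be a model of $X$. Let $C\subset X^*$ be an irreducible curve which meets the open set where $X^*\dashrightarrow X$ is an isomorphism, and let $C_X\subset X$ be its strict transform. Then
$$-K_{X^*}\cdot C\ge -K_X\cdot C_X>0.$$
\end{lemma}

{\bf Proof.} \quad Choose $k$ with $-kK_X$ very ample and $kK_{X^*}$ Cartier. A general member of $|-kK_X|$ meets $C_X$ in $-kK_X\cdot C_X$ distinct points, all in the above open set. Its push-forward is a member of $|-kK_{X^*}|$ which passes through these points and does not contain $C$.\qed\par
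\medskip

The next lemma is a form of the smoothing of combs of Koll\'ar, Miyaoka and Mori, see \cite[II.7.9]{Ko}. We give the proof because the number of teeth matters.

\begin{lemma}\label{comb}
Let $V$ be a smooth quasiprojective variety of dimension $n$, $\Omega\subset V$ an open subset and $f:\pu\to V$ a morphism. Let $P\subset\pu$ consist of $\varepsilon\le1$ points, and let $p_1,\dots,p_t$ be distinct points outside $P$. Let $g_1,\dots,g_t$ be free curves which meet $\Omega$, with $g_i(0)=f(p_i)$. Assume that
$$\deg f+(1-\varepsilon)n+t>\dim_{[f]}\Hom(\pu,V;f|_P).$$
Then there exist a nonempty subset $I\subset\{1,\dots,t\}$ and a morphism $g:\pu\to V$ which meets $\Omega$, agrees with $f$ on $P$, and satisfies
$$M\cdot g=M\cdot f+\sum_{i\in I}M\cdot g_i\qquad\text{for every divisor $M$ on $V$.}$$
\end{lemma}

{\bf Proof.} \quad Let $s_1,\dots,s_t$ be coordinates on $\mathbb A^t$, and let $\mathcal C$ be the blow up of $\pu\times\mathbb A^t$ along the disjoint subvarieties $\{p_i\}\times\{s_i=0\}$. The morphism $\mathcal C\to\mathbb A^t$ is flat. Its fiber over $s$ is $\pu$ with a tooth attached at $p_i$ for each $i$ such that $s_i=0$. The maps $f$ and $g_i$ define a morphism $h:\mathcal C_0\to V$.\\
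Let $\mathcal H\to\mathbb A^t$ be the scheme of morphisms from the fibers of $\mathcal C$ to $V$ which agree with $f$ on $P$. By \cite[II.1.7]{Ko},
$$\dim_{[h]}\mathcal H\ge\deg f+\sum\deg g_i+(1-\varepsilon)n+t.$$
Since $g_i$ is free, its deformations with $g_i(0)$ fixed have dimension $\deg g_i$. Hence
$$\dim_{[h]}\mathcal H_0\le\dim_{[f]}\Hom(\pu,V;f|_P)+\sum\deg g_i<\dim_{[h]}\mathcal H.$$
So there is a smooth pointed curve $(T,0)\to(\mathcal H,[h])$ whose map to $\mathbb A^t$ is not constant. Let $I$ be the set of indices such that $s_i$ is not identically zero on $T$. The surface $\mathcal C_T$ has an irreducible component whose general fiber is $\pu$ and whose fiber over $0$ is the handle with the teeth indexed by $I$. This component meets the inverse image of $\Omega$, since $I\neq\emptyset$. We take for $g$ the map on a general fiber of it.\qed\par
\medskip

The following estimate is proved by breaking a curve at several points at once, as in \cite{JLR}.

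\begin{lemma}\label{homdim}
If $f:\pu\to X$ has degree $a>0$, then
$$\dim_{[f]}\Hom(\pu,X)\le n(a+1)+a.$$
\end{lemma}

{\bf Proof.} \quad Suppose not, and fix distinct points $p_0,\dots,p_a\in\pu$. Then there is an irreducible family $W$, of dimension at least $a+1$, of morphisms of degree $a$ which agree with $f$ at every $p_i$.\\
Embed $X$ in $\proj^r$ by $|-kK_X|$, and regard $W$ as a subset of the projective space of $(r+1)$-tuples of binary forms of degree $ka$. On the linear span of $W$ the value of a tuple at $p_i$ is a fixed vector times a linear form $\lambda_i$. Since $\dim W\ge a+1$, all the $\lambda_i$ vanish at some point $u\in\overline W$.\\
Take a smooth pointed curve $(T,0)\to(\overline W,u)$ which sends $T\setminus\{0\}$ into $W$. The forms which define the rational map $T\times\pu\dashrightarrow X$ have no common divisorial zero, and they all vanish at the points $(0,p_i)$. Thus the map is not defined at these points, and its graph contains a curve over each of them. These $a+1$ curves lie in the fiber of the graph over $0\in T$ and have positive anticanonical degree. The whole fiber has degree $a$, a contradiction.\qed

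\section{Free curves meeting a divisor}

In this section we prove theorem \ref{divisor}. Set
$$N=(n+1)\,n^{\rho-1}(3n^2)^\sigma.$$
Let $X'$ be an SQM of $X$. Since $-K_{X'}$ is big, we can write $-K_{X'}\sim_\Q A+M$ with $A$ ample and $M$ effective. The curves of degree at most $N$ which are not in the support of $M$ have bounded degree with respect to $A$. By proposition \ref{free} (c) and theorem \ref{mds} (a) we can therefore fix a dense open subset $\Omega\subset X$ such that, for every SQM $X'$:
\begin{itemize}
\item the map $X\dashrightarrow X'$ is an open immersion on $\Omega$;
\item every nonconstant $f:\pu\to X'_{\sm}$ which meets $\Omega$ and has degree at most $N$ is free.
\end{itemize}

\begin{definition}
A {\sf good curve} is a nonconstant morphism $\pu\to X$ which meets $\Omega$ and has degree at most $N$. For $n+1\le d\le N$ we denote
\begin{itemize}
\item by $U(d)\subset X$ the union of the good curves of degree at most $d$;
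\item by $\Phi(d)$ the set of prime divisors which have intersection number zero with all these curves, and by $L(d)\subset N^1(X)$ the span of their classes;
\item by $\M(d)$ the set of SQMs $X'$ such that $X\dashrightarrow X'$ is an open immersion on $U(d)$, and by $\sigma(d)$ the number of singular members of $\M(d)$.
\end{itemize}
\end{definition}

The set $U(d)$ is open by proposition \ref{free} (a), and $X\in\M(d)$. The numbers $\dim L(d)$ and $\sigma(d)$ are nonincreasing functions of $d$.

\begin{lemma}\label{transfer}
Let $X'$ be an SQM, and let $f:\pu\to X'_{\sm}$ be a nonconstant morphism which meets $\Omega$ and has degree at most $N$. Then there is a good curve which has the same intersection number as $f$ with every divisor.
\end{lemma}

{\bf Proof.} \quad The curve $f$ is free. A general deformation of it meets $\Omega$ and, by proposition \ref{free} (b), lies in the open set where $X'$ is isomorphic to $X$.\qed\par
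\medskip

We now find the ray which provides the handle of our combs.

\begin{proposition}\label{ray}
Assume that $\Phi(d)\ne\emptyset$. Then there exist $X'\in\M(d)$, a birational morphism $\mu:X'\to X^*$ onto a model, an extremal ray $R$ of $X^*$ and an effective $\Q$-divisor $G$ on $X^*$ such that
\begin{enumerate}
\item[a)] $G\cdot R>0$, and every component of $\mu^*G$ belongs to $\Phi(d)$;
\item[b)] $\Exc(R)$ meets the open set $U^*$ on which $X^*\dashrightarrow X$ is an isomorphism onto an open subset of $U(d)$.
\end{enumerate}
\end{proposition}

{\bf Proof.} \quad Choose $D\in\Phi(d)$ and run a Mori program for $-D$:
$$X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots$$
Let $D_j$ be the transform of $D$ in $X_j$, and let $\f_j:X_j\to Y_j$ be the contraction of the $j$-th ray $R_j$, so that $D_j\cdot R_j>0$. A contracted divisor is negative on its ray, so $D$ is never contracted. Hence $-D_j$ is never nef, and the program ends with a fiber type contraction.\\
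Let $m$ be the first index such that $\f_m$ either is of fiber type or contracts a divisor which is not in $\Phi(d)$. For $j\le m$ all the divisors contracted by $X\dashrightarrow X_j$ belong to $\Phi(d)$.\par
\medskip
{\bf Case 1} \quad Some $X'\in\M(d)$ has a morphism $\mu:X'\to X_m$.\par
\medskip
We take $X^*=X_m$, $R=R_m$ and $G=D_m$; then a) holds. If $R$ is of fiber type, b) is clear. Otherwise $\Exc(R)$ is the transform of a prime divisor $E\notin\Phi(d)$. Some good curve of degree at most $d$ meets $E$, so $U(d)$ contains the general point of $E$, and b) follows.\par
\medskip
{\bf Case 2} \quad No member of $\M(d)$ has a morphism to $X_m$.\par
\medskip
Since $X_0\in\M(d)$, there is an index $j<m$ such that some $X^\flat\in\M(d)$ has a morphism to $X_j$, while no member of $\M(d)$ has a morphism to $X_{j+1}$. In particular $X_j\dashrightarrow X_{j+1}$ is a flip.\\
By theorem \ref{mds} (b) there is an SQM $X^\sharp$ with a morphism to $X_{j+1}$. Let $G$ be the pull-back of $D_{j+1}$ to $X^\sharp$; all its components belong to $\Phi(d)$. Let $H$ be the pull-back of an ample divisor on $Y_j$; it is the same divisor class whether computed on $X^\flat$ or on $X^\sharp$. The divisor $-D_{j+1}$ is ample over $Y_j$, so for large $k$
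$$Q=kH-G$$
is the pull-back to $X^\sharp$ of an ample $\Q$-divisor on $X_{j+1}$. In particular the stable base locus of $Q$ has codimension at least two on every SQM. By theorem \ref{mds} (a) we can take $k$ so large that $H\cdot R>0$ implies $Q\cdot R>0$, for every extremal ray $R$ of every SQM.\\
Run a Mori program for $Q$ starting from $X^\flat$. The locus of a $Q$-negative ray lies in the stable base locus of $Q$, so all the steps are flips. If $H$ is nef at some step, then the ray $R$ of that step satisfies $H\cdot R=0$ by the choice of $k$, and so $H$ is nef after the flip. Since $H$ is nef on $X^\flat$, every ray of the program satisfies $H\cdot R=0$ and therefore $G\cdot R>0$.\\
The program ends with an SQM on which $Q$ is semiample and defines a morphism to $X_{j+1}$. This SQM is not in $\M(d)$. Let $X'$ be the variety just before the first one of the program which is not in $\M(d)$, and let $R$ be the ray flipped there. Then $\Exc(R)$ meets $U(d)$, and we can take $X^*=X'$.\qed\par

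\begin{proposition}\label{step}
Assume that $\Phi(d)\ne\emptyset$ and $nd\le N$. Then one of the following holds:
\begin{enumerate}
\item[a)] $\dim L(nd)<\dim L(d)$;
\item[b)] $\sigma(d)>0$ and, if $3n^2d\le N$, then $\sigma(3n^2d)<\sigma(d)$.
\end{enumerate}
\end{proposition}

{\bf Proof.} \quad We keep the notation of proposition \ref{ray}, and regard $U^*$ as an open subset of $X$, $X'$ and $X^*$. Let $\psi:X'\to Y$ be the composition of $\mu$ with the contraction of $R$, and set $\Lambda=-\mu^*K_{X^*}$.\\
Some curve in $R$ meets $U^*$, so $K_{X^*}\cdot R<0$ by lemma \ref{compare}. Thus $\Lambda$ is nonnegative on every curve contracted by $\psi$. By theorem \ref{length} there is a point $x\in U^*$ which lies on a rational curve in $R$ of anticanonical degree at most $2n$. If $R$ is of fiber type we choose $x\in\Omega$.\\
Consider the rational curves in $X'$ which pass through $x$ and are contracted by $\psi$. Among those which minimize the intersection with $\Lambda$, let $C$ be one of minimal degree with respect to a fixed ample divisor. Since $\mu$ is an isomorphism near $x$, the curve $\mu(C)$ is in $R$. By lemma \ref{compare} we get
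\begin{equation}\label{handle}
\mu^*G\cdot C>0,\qquad -K_{X'}\cdot C>0,\qquad -K_X\cdot C_X\le\Lambda\cdot C\le2n,
\end{equation}
where $C_X$ is the strict transform of $C$ in $X$.\par
\medskip
{\bf Case 1} \quad $C$ is contained in $X'_{\sm}$.\par
\medskip
Let $f:\pu\to X'$ be the normalization of $C$, with $f(0)=x\ne f(\infty)$, and let $a=\deg f$.\\
The morphisms which agree with $f$ at $0$ and $\infty$ form a scheme of dimension at most one at $[f]$. Otherwise lemma \ref{bb} would give a cycle whose components are all contracted by $\psi$. A component through $x$ would have no larger intersection with $\Lambda$ than $C$, and smaller ample degree, against the choice of $C$. Evaluating at $0$ and $\infty$ we obtain
$$a+n\le\dim_{[f]}\Hom(\pu,X')\le2n+1,$$
so $a\le n+1\le d$.\\
If $R$ were of fiber type, then $f$ would meet $\Omega$. Lemma \ref{transfer} would give a good curve of degree at most $d$ which is positive on $\mu^*G$, and this contradicts the definition of $\Phi(d)$.\\
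So $\psi$ is birational. All the deformations of $f$ lie in its exceptional locus, which has dimension at most $n-1$. Therefore
$$a+n\le\dim_{[f]}\Hom(\pu,X')\le2n-1.$$
Set $t=n-a\ge1$. The curve $C$ meets the open set $U(d)$, so we can attach good curves of degree at most $d$ at $t$ distinct points of it. These curves are contained in $U(d)\subset X'_{\sm}$, and they have degree zero on $\mu^*G$. Lemma \ref{comb}, with $V=X'_{\sm}$ and $P=\emptyset$, gives a curve $g$ which meets $\Omega$ and satisfies
$$\deg g\le a+(n-a)d\le nd,\qquad \mu^*G\cdot g=\mu^*G\cdot C>0.$$
By lemma \ref{transfer} there is a good curve with the same intersection numbers. It is zero on $L(nd)$ but not on $L(d)$, so a) holds.\par
\medskip
{\bf Case 2} \quad $C$ meets the singular locus of $X'$.\par
\medskip
In this case $\sigma(d)>0$, and in particular $n\ge3$. There is a point $y\in C_X$ at which $X\dashrightarrow X'$ is not a local isomorphism, since otherwise $C$ would lie in $X'_{\sm}$.\\
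Let $f:\pu\to X$ be the normalization of $C_X$; its degree $a$ is at most $2n$ by (\ref{handle}). Let $P$ be a point of $f^{-1}(y)$. Since $C_X$ meets $U(d)$, we can attach good curves of degree at most $d$ at $t=n(a+1)+1$ distinct points. By lemma \ref{homdim} the assumption of lemma \ref{comb} is satisfied. We obtain a curve $g:\pu\to X$ through $y$ which meets $\Omega$ and has
$$\deg g\le2n+(2n^2+n+1)d\le(2n^2+n+3)d\le3n^2d.$$
If $3n^2d\le N$ then $g$ is good, so $y\in U(3n^2d)$. The singular variety $X'$ is then in $\M(d)$ but not in $\M(3n^2d)$, and b) holds.\qed\par
\bigskip

{\bf Proof of \ref{divisor}.} \quad By Mori's theorem \cite{Mo} every point of $\Omega$ lies on a rational curve of degree at most $n+1$. Hence $\dim L(n+1)\le\rho-1$.\\
We start with $d=n+1$ and apply proposition \ref{step} as long as $\Phi(d)\ne\emptyset$, replacing $d$ with $nd$ in case a) and with $3n^2d$ in case b). After $i$ steps of the first kind and $j$ of the second we have
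$$d=(n+1)n^i(3n^2)^j,\qquad \dim L(d)\le\rho-1-i,\qquad \sigma(d)\le\sigma-j.$$
If $\Phi(d)\ne\emptyset$ then $L(d)\ne0$, so $i<\rho-1$ and $nd\le N$. If moreover $\sigma(d)>0$, then $j<\sigma$ and $3n^2d\le N$. Thus the next step can always be performed.\\
The process stops at some $d\le N$ with $\Phi(d)=\emptyset$. Free curves are nonnegative on effective divisors, so every prime divisor is positive on some good curve.\qed

\section{A bound on the degree}

For Picard number one the next proposition is the argument of \cite{KMM1}. In general its hypothesis takes the place of the ampleness of effective divisors.

\begin{proposition}\label{connect}
Assume that every prime divisor of $X$ is positive on some free curve of degree at most $d$. Then two general points of $X$ lie on an irreducible rational curve of degree at most $nd$.
\end{proposition}

{\bf Proof.} \quad Let $\mathcal H\subset\Hom(\pu,X)$ be the scheme of free curves of degree at most $d$. Let $Z\subset X\times X$ be an irreducible closed subset which contains the diagonal, and write $Z_t=\{y\in X:(y,t)\in Z\}$. By proposition \ref{free} (a) the scheme
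$$\{(g,t)\in\mathcal H\times X: g(0)\in Z_t\}$$
is smooth over $Z$, so each of its irreducible components $W$ dominates $Z$.\\
Let $Z^W$ be the closure of $\{(g(\infty),t):(g,t)\in W\}$. The connected group of automorphisms of $\pu$ which fix $0$ preserves $W$. Hence $Z^W$ contains $g(\pu)\times\{t\}$ for all $(g,t)\in W$, and in particular it contains $Z$.\\
We start from the diagonal and replace $Z$ with some $Z^W\ne Z$ as long as possible. The dimension grows each time, so we stop after $m\le n$ steps. The two coordinates of a general point of the resulting $Z$ are joined by a chain of $m$ curves of $\mathcal H$. Moreover
\begin{equation}\label{stable}
\text{every curve of $\mathcal H$ which meets $Z_t$ is contained in $Z_t$.}
\end{equation}

We claim that $Z=X\times X$. If not, choose a nonempty affine open subset $T\subset X$ such that $Z_t\ne X$ for all $t\in T$. For a closed subset $T'\subset T$ set $S(T')=\bigcup_{t\in T'}Z_t$. The set $S(T)$ is dense because it contains $T$. Let $T'$ be an irreducible closed subset, of minimal dimension, such that $S(T')$ is dense; then $\dim T'>0$.\\
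Let $Z'$ be a component of $Z\cap(X\times T')$ which dominates the first factor. By minimality it also dominates $T'$. Pick $z\in Z'$ at which the fiber of the first projection has dimension $\dim Z'-n$. Let $T''\subset T'$ be the zero set of a nonzero regular function which vanishes at the image of $z$. A component through $z$ of $Z'\cap(X\times T'')$ has dimension $\dim Z'-1$, so its image in $X$ has dimension at least $n-1$. By minimality the constructible set $S=S(T'')$ is not dense. It therefore contains a dense open subset of a prime divisor $D$.\\
Take a component of $\mathcal H$ whose curves are positive on $D$. Those of its curves which are not contained in $\overline S$ form a nonempty open family, and they sweep out an open subset of $X$ by proposition \ref{free} (a). This subset meets $D$, hence it meets $S$, against (\ref{stable}). The claim is proved.\par
\medskip
A chain of free curves can be smoothed, by \cite[II.7.6]{Ko}. So a general point of $X\times X$ is a limit of pairs joined by an irreducible rational curve of degree at most $nd$. These pairs form a constructible set, which thus contains a dense open subset.\qed\par
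\bigskip

{\bf Proof of \ref{main}.} \quad By theorem \ref{divisor} and proposition \ref{connect}, two general points are joined by an irreducible rational curve of degree at most $e=nN$.\\
The bound on the degree follows by the classical argument of Fano. Suppose that $(-K_X)^n>e^n$, and let $x\in X$ be general. By Riemann--Roch, for large $k$ some member of $|-kK_X|$ has multiplicity greater than $ke$ at $x$. It contains every irreducible curve of degree at most $e$ through $x$. This is impossible, since these curves cover a dense subset of $X$.\qed

\section{Examples}

The following towers of projective bundles are of the type used by Debarre \cite[Chapter 5]{De}. We check that they have $\sigma=0$ and compute the lower bounds which we need.

\begin{example}\label{tower}
Let $s_1,\dots,s_\rho$ be positive integers with sum $n$, and set $n_j=s_1+\dots+s_j$. Let $X_1=\proj^{s_1}$, with hyperplane class $H_1$, and let
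$$X_{j+1}=\proj_{X_j}\big(\Ol^{\oplus s_{j+1}}\oplus\Ol(s_jH_j)\big),$$
with tautological class $H_{j+1}$. The classes $H_j$ are globally generated and form a basis of the Picard group of $X=X_\rho$. We have
$$-K_X=H_1+\dots+H_{\rho-1}+(s_\rho+1)H_\rho,$$
so $X$ is a Fano manifold of dimension $n$ and Picard number $\rho$.\\
Take a line in a fiber of $X_j\to X_{j-1}$, where $X_0$ is a point, and lift it to $X$ through trivial quotients. The resulting curve $C_j$ has $H_j\cdot C_j=1$ and $H_i\cdot C_j=0$ for $i\ne j$, so the $C_j$ span the extremal rays of $\cone(X)$. These curves cover a divisor if $j<\rho$, and they cover $X$ if $j=\rho$. Hence $X$ has no small contraction. Every movable divisor is then nef, so $X$ is its only SQM and $\sigma=0$.\\
Since $H_{j+1}-s_jH_j$ is effective, so is $-K_X-(s_\rho+1)s_1\cdots s_{\rho-1}H_1$. A free curve $\Gamma$ with $H_1\cdot\Gamma>0$ therefore satisfies
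$$-K_X\cdot\Gamma\ge(s_\rho+1)s_1\cdots s_{\rho-1}.$$
If all the $s_j$ are at least $\lfloor n/\rho\rfloor$, this is at least $\lfloor n/\rho\rfloor^\rho$. So the order $n^\rho$ in theorem \ref{divisor} cannot be lowered.
\end{example}

{\bf Proof of \ref{growth}.} \quad The upper bound is theorem \ref{main}. In example \ref{tower} the top self-intersection of $H_{j+1}$ on $X_{j+1}$ equals that of $s_jH_j$ on $X_j$. Hence
$$(-K_X)^n\ge(s_\rho+1)^nH_\rho^n=(s_\rho+1)^n\prod_{j<\rho}s_j^{\,n_j}.$$
Take $s_2=\dots=s_\rho=\lfloor n/(\rho\log n)\rfloor$. Then $n_j\ge s_1\ge n(1-1/\log n)$, so that
$$s_j^{\,n_j/n}\ge s_j\,n^{-1/\log n}\ge s_j/3.$$
It follows that $\delta_X\ge3^{1-\rho}s_1\cdots s_\rho$, which gives the lower bound.\qed

\end{document}
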